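\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Mapping class group orbits of framings\\ with abelian and nilpotent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the classification of framings of a compact oriented surface to framings with coefficients in a group. For an arbitrary abelian group we determine the orbits in every genus, both absolute and relative. This solves a problem of Kawazumi. For an arbitrary nilpotent group, one invariant refining the Arf invariant is complete as soon as the genus exceeds an explicit homological lower bound by two. The number two is optimal.
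\end{abstract}

\begin{center}
Introduction
\end{center}

Let $\Sigma=\Sigma_{g,n+1}$ be a compact connected oriented surface of genus $g$ with boundary components $\partial_0\Sigma,\dots,\partial_n\Sigma$. Write $\M(\Sigma)$ for its mapping class group relative to the boundary, $U\Sigma$ for its unit tangent bundle, and $\zeta$ for the fibre loop. A homotopy class of framings amounts to a homomorphism $\pi_1(U\Sigma)\to\Z$ with $\zeta\mapsto1$. Kawazumi \cite{K1}, building on Johnson \cite{J1,J2}, classified these up to $\M(\Sigma)$. For $g\ge2$ the boundary rotation numbers and the Arf invariant suffice, and for $g=1$ a greatest common divisor is needed. The relative case with $g\geq2$ is due to Randal-Williams \cite{RW}.

Let $G$ be a group and $z\in G$ a central element. An \emph{absolute $(G,z)$-framing} is a conjugacy class of homomorphisms $\pi_1(U\Sigma)\to G$ with $\zeta\mapsto z$. A \emph{relative} one is defined on the fundamental groupoid with a base point over each boundary component. It has boundary values $\nu=(\nu_0,\dots,\nu_n)\in G^{n+1}$. We call a framing \emph{full} if it maps $\pi_1(U\Sigma)$ onto $G$. The classification reduces at once to full framings (\S1.1).

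For abelian $G$ these are the winding number functions of Humphries and Johnson \cite{HJ}, and the orbits are known in several cases. The pair $(\Z/r,1)$ gives $r$-spin structures; see \cite{RW} and the references in \cite{RS}. Line fields are treated by Lekili and Polishchuk \cite{LP}, $k$-framings by Apisa and Aygun \cite{AA}, and tuples of spin structures by Sert\"oz \cite{Se}. Recently Kawazumi \cite{K2} posed the problem of describing the orbits for $(\mathbb K,1)$, for all commutative rings $\mathbb K$ and all $\Sigma$. When $z$ is trivial, a framing is a $G$-covering of $\Sigma$. Connected coverings of closed surfaces are classified by $H_2(G)$ if $G$ is finite abelian \cite{E}, and after sufficiently many stabilizations in general \cite{Li,Z,DT}.

In \S1.2 we attach to a relative framing $f$ an invariant $\kappa(f)$. It lies in a set $\Lambda_\nu$ which is empty or a coset of an abelian group $\Omega(G,z)$. We have $\Omega(\Z,1)=\Z/2$, and $\Omega(G,z)=H_2(G)$ when $z$ is trivial. For an abelian group $A$ the invariant is
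$$
\kappa(f)=\sum_{i=1}^g x_i\wedge y_i+\sum_{j=1}^n\rho_j\wedge\nu_j\ \in\ \Lambda(A,z):=(A\otimes A)/\br{x\otimes(x+z);\ x\in A},
$$
where $x_i,y_i,\rho_j$ are the values of $f$ on standard loops and arcs.

Assume $G$ is finitely generated. Put $\bar G:=G^{\ab}/\br{z,\nu_1,\dots,\nu_n}$, and let $d$ be its minimal number of generators. Each $\kappa\in\Lambda_\nu$ has an image $\bar\kappa\in\ext^2\bar G$. With $p$ running over the primes, set
$$
g_p(\kappa):=\dim(\bar G/p\bar G)-\tfrac12\operatorname{rank}(\bar\kappa\bmod p),\qquad g_*(\kappa):=\max_p g_p(\kappa)\le d .
$$

\begin{thm}[Theorem \ref{nil}]\label{A}
Let $G$ be a finitely generated nilpotent group and $\kappa\in\Lambda_\nu$. Consider the full relative $(G,z)$-framings with boundary values $\nu$ and invariant $\kappa$.
\begin{enumerate}
\item[(i)] There are none if $g<g_*(\kappa)$, and there are some if $g>g_*(\kappa)$.
\item[(ii)] They form a single orbit if $g\ge g_*(\kappa)+2$, or if $g\ge g_*(\kappa)+1$ and $z^2=1$.
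\end{enumerate}
In particular, for $g\ge d+2$ the orbits of full relative framings correspond bijectively to $\Lambda_\nu$.
\end{thm}

For absolute framings, and for closed surfaces, one divides by an explicit subgroup of $\Omega(G,z)$ (Lemma \ref{abs}). For $(\Z,1)$ we have $d=0$, and we recover the theorems of Kawazumi and Randal-Williams for $g\ge2$. The bounds do not involve the nilpotency class, and neither bound in (ii) can be lowered (Theorem \ref{sharp}). Here is a consequence for ordinary framings.

\begin{cor}[Corollary \ref{stab}]
Let $\pi:\pi_1(\Sigma_{g,1})\to G_0$ be an epimorphism onto a nilpotent group generated by $g-2$ elements. The stabilizer of $\pi$ has exactly $2\,|H^1(G_0;\Z/2)|$ orbits of framings $\xi$. They are distinguished by the numbers $\Arf(\xi+\lambda\pi)$, $\lambda\in H^1(G_0;\Z/2)$.
\end{cor}

For abelian coefficients no extra genus is needed.

\begin{thm}[Theorems \ref{abel} and \ref{image}]
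Let $A$ be a finitely generated abelian group, $g\ge2$ and $\sum_{j=0}^n\nu_j=(2-2g)z$. Then $\kappa$ embeds the orbit set of full relative $(A,z)$-framings with boundary values $\nu$ into $\Lambda(A,z)$. The image consists of all $\kappa$ with $g_*(\kappa)\le g$, except those for which $g_2(\kappa)=g$ and the Gauss sum \eqref{gauss} is negative.
\end{thm}

The genera $1$ and $0$ are settled in \S2.3, and Corollary \ref{ring} answers the problem in \cite{K2}. For non-abelian $G$ we do not classify the orbits outside the range of Theorem \ref{A}. In genus $g_*(\kappa)$ that question involves the cokernels of the Johnson homomorphisms (\S3.3).

We write $[x,y]=xyx^{-1}y^{-1}$, denote the lower central series by $\Gamma_1\supset\Gamma_2\supset\cdots$, and write $f\sim f'$ for framings in the same orbit.

\tableofcontents

\section{Framings with coefficients}

\subsection{Generalities}

For a simple closed curve $\gamma$, let $\vec\gamma$ be its tangent lift to $U\Sigma$. Choose $v_j\in U\Sigma$ positively tangent to $\partial_j\Sigma$, and let $\ell_j$ be the loop $\overrightarrow{\partial_j\Sigma}\,\zeta$ at $v_j$. A relative framing $f$ is a functor from $\pi_1(U\Sigma;\{v_0,\dots,v_n\})$ to $G$ with $f(\zeta)=z$. We put $\nu_j=f(\ell_j)$. Framings are relative unless we say otherwise.

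Let $\alpha_i,\beta_i$ be a geometric symplectic basis. Lift the corresponding generators of $\pi_1(\Sigma)$ to loops $a_i,b_i$ at $v_0$ with homology classes $\vec\alpha_i+\zeta$ and $\vec\beta_i+\zeta$. Lift the standard arcs to paths $\eta_j$ from $v_0$ to $v_j$. Then
\begin{equation}\label{rel}
W\ell_0=\zeta^{2-2g},\qquad W:=\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^n\eta_j\ell_j\eta_j^{-1}.
\end{equation}
A framing is an arbitrary choice of values $x_i,y_i,\rho_j,\nu_j$ on $a_i,b_i,\eta_j,\ell_j$, where $j\geq1$.

A \emph{gauge transformation} $(c_0,\dots,c_n)\in G^{n+1}$ replaces $f(e)$ by $c_jf(e)c_k^{-1}$ for a path $e$ from $v_j$ to $v_k$. These transformations commute with $\M(\Sigma)$, and absolute framings are gauge classes of relative ones. The subgroup $G_f=f(\pi_1(U\Sigma,v_0))$ and the cosets $G_f\rho_j$ are $\M(\Sigma)$-invariant. Gauging by representatives of these cosets turns the framings with a given subgroup and given cosets into the full $(G_f,z)$-framings. So only full framings need to be classified. The absolute framings of a closed surface are those of $\Sigma_{g,1}$ with $\nu_0=1$, and they have the same orbits.

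Put $L=H_1(U\Sigma)$, $H=L/\Z\zeta=H_1(\Sigma)$ and $L^+=H_1(U\Sigma,\{v_j\})$. The group $L^+$ has the basis $\zeta,a_i,b_i,\eta_j,\ell_j$ ($j\ge1$), and omitting the $\eta_j$ gives a basis of $L$. Define an alternating form on $L^+$ by $a_i\cdot b_i=\eta_j\cdot\ell_j=1$, all other pairs of basis vectors being orthogonal. For $u\in L$, the number $e\cdot u$ is the intersection number. Define $Q:L^+\to\Z/2$ by $Q(e+e')=Q(e)+Q(e')+e\cdot e'$, with $Q(\zeta)=1$ and $Q=0$ on the other basis vectors. Summing the four values shows that
\begin{equation}\label{four}
\text{if $a\cdot b$ is odd, then $Q$ vanishes at one of }u,\ u+a,\ u+b,\ u+a+b.
\end{equation}

We use the following standard facts \cite{J1,HJ,K1}.
\begin{itemize}
\item The Dehn twists $t_\gamma$ generate $\M(\Sigma)$, and act on $L^+$ by $e\mapsto e+(e\cdot\vec\gamma)\vec\gamma$.
\item $Q(\vec\gamma)=1$ for every simple closed curve $\gamma$.
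\item The tangent lifts of the boundary curves of a subsurface $S$ add up to $\chi(S)\zeta$ in $L$.
\end{itemize}
So $\M(\Sigma)$ maps to the group $\G$ of automorphisms of $L^+$ that preserve the form and $Q$, and fix $\zeta$ and all $\ell_j$. For $u\in L$ define $E_u\in\G$ by $E_u(e)=e+2(e\cdot u)\zeta$. When $g=1$, put $L'=\br{\vec\alpha_1,\vec\beta_1,\ell_1,\dots,\ell_n}$. This is the kernel of the flat framing of the torus obtained by capping off $\Sigma$, so it is $\M(\Sigma)$-invariant.

The next lemma is a variant of Johnson's calculation with bounding pairs \cite{J2}; see also \cite{CS}.

\begin{lem}\label{onto}
If $g\ge1$, every element of $\G$ is of the form $E_u\varphi$ with $\varphi\in\M(\Sigma)$. The image of $\M(\Sigma)$ is $\G$ if $g\ge2$, and is the stabilizer of $L'$ if $g=1$.
\end{lem}
\begin{proof}
A band sum with $\partial_j\Sigma$ changes $\vec\gamma$ by $\pm\ell_j$. A band sum with the boundary of a disjoint handle changes it by $\pm2\zeta$.

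Suppose $s\in\G$ is the identity on $L$. Since $s$ preserves the form and $Q$, we have $s(\eta_j)=\eta_j+\sum_km_{jk}\ell_k+m_j\zeta$ with $m_{jk}=m_{kj}$ and $m_j\equiv m_{jj}\pmod2$. The group of such maps is generated by the twists along curves with classes $\ell_j-\zeta$, $\ell_j+\zeta$ and $\ell_j+\ell_k-\zeta$. Hence $s$ is a mapping class.

Any $s\in\G$ preserves $L=\{\ell_j\}^\perp$. As $\M(\Sigma)$ maps onto $Sp_{2g}(\Z)$, we may assume that $s$ is trivial on $L/\br{\zeta,\ell_1,\dots,\ell_n}$. For $\gamma\in\{\alpha_i,\beta_i\}$ and its band sum $\gamma'$ with $\partial_j\Sigma$, the class $t_{\gamma'}t_\gamma^{-1}$ acts on $L$ by $e\mapsto e\pm(e\cdot\vec\gamma)\ell_j$. Using these we arrange that $s(e)-e\in\Z\zeta$ for $e\in L$. Since $Q$ is preserved, $s$ then agrees on $L$ with some $E_u$. This gives the first assertion. If $g\ge2$, band sums with handles realize $E_u|_L$ in the same way. If $g=1$, then $E_u$ preserves $L'$ only when it is trivial on $L$.
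\end{proof}

\subsection{The invariant $\kappa$}

Let $x\wedge y$ be the class of $x\otimes y$ in $\Lambda(A,z)$. Polarization gives $x\wedge y=-y\wedge x$. Hence $x\wedge x=x\wedge z$, and this element has order at most $2$. A homomorphism $\lambda:A\to\Z/2$ with $\lambda(z)=1$ induces $\lambda_*:\Lambda(A,z)\to\Z/2$ with $\lambda_*(x\wedge z)=\lambda(x)$. Therefore
\begin{equation}\label{sep}
z\notin2A\ \text{ and }\ x\wedge z=0\quad\Longrightarrow\quad x\in2A.
\end{equation}

For general $G$ we twist Miller's exterior square \cite{Mi}. Choose a free group $E$ and an epimorphism $P=E\times\br\zeta\to G$ with $\zeta\mapsto z$, and let $R$ be its kernel. For $x,y\in P$ put
$$
\br{x,y}:=([x,y],\,x\wedge y)\in P\times\Lambda(P^{\ab},\zeta).
$$
Let $\br{P,P}$ be the subgroup generated by these elements, and $\br{R,P}$ the subgroup generated by those with $x\in R$. Both are normal. We define
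$$
\Lambda(G,z):=\br{P,P}/\br{R,P}.
$$
Let $P$ act by conjugation. Then $\br{y,x}=\br{x,y}^{-1}$ and $\br{xx',y}={}^x\br{x',y}\,\br{x,y}$. So the class of $\br{x,y}$ depends only on the images of $x$ and $y$ in $G$. A homomorphism of pairs $(G,z)$ lifts to the groups $P$, and so induces a map on $\Lambda$ which respects the symbols. Thus $\Lambda(G,z)$ is functorial and independent of $P$.

The first coordinate gives $\com:\Lambda(G,z)\to G$, and we put $\Omega(G,z)=\ker\com$. If $m\in\br{P,P}$ has first coordinate $w$, then ${}^xm\,m^{-1}=\br{x,w}$. These formulas and the definition give the following properties.
\begin{itemize}
\item $G$ acts on $\Lambda(G,z)$. The subgroup $\Omega(G,z)$ is central and is fixed by $G$.
\item For central $w$, the symbol $\br{w,x}$ is additive in $w$ and in $x\in G^{\ab}$. Moreover $\br{x,x}=\br{x,z}$ has order at most $2$.
\item For a normal subgroup $S$, the kernel of $\Lambda(G,z)\to\Lambda(G/S,z)$ is generated by the $\br{w,x}$ with $w\in S$.
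\item For abelian groups the two definitions agree, and $\Lambda(E/S,1)=[E,E]/[S,E]$.
\end{itemize}
For a framing $f$ we set
$$
\kappa(f):=\prod_{i=1}^g\br{x_i,y_i}\ \prod_{j=1}^n{}^{\nu_1\cdots\nu_{j-1}}\br{\rho_j,\nu_j}.
$$
Then $\com\kappa(f)=f(W)(\nu_1\cdots\nu_n)^{-1}$. By \eqref{rel}, $\kappa(f)$ belongs to
$$
\Lambda_\nu:=\{\kappa\in\Lambda(G,z);\ \com(\kappa)\,\nu_1\cdots\nu_n\nu_0=z^{2-2g}\}.
$$
In particular $\kappa(f)$ and $\nu_1,\dots,\nu_n$ determine $\nu_0$. The element $\bar\kappa$ of the Introduction is the image of $\kappa$ in $\Lambda(\bar G,0)=\ext^2\bar G$.

For $u\in L$ and central $w\in G$, let $f^{u,w}$ be the framing $e\mapsto f(e)w^{e\cdot u}$. It has the same boundary values as $f$.

\begin{lem}\label{mod}
We have $\kappa(f^{u,w})=\kappa(f)\,\br{w,f(u)z^{Q(u)}}$, where $f(u)$ is read in $G^{\ab}$.
\end{lem}
\begin{proof}
Write $u=\sum(p_ia_i+q_ib_i)+\sum r_j\ell_j+m\zeta$. The values $x_i,y_i,\rho_j$ are multiplied by $w^{q_i},w^{-p_i},w^{r_j}$. So $\kappa$ is multiplied by $\br{w,f(u)z^{-m}}\br{w,w}^{-\sum p_iq_i}$. Finally $Q(u)=m+\sum p_iq_i$.
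\end{proof}

\begin{lem}\label{inv}
The element $\kappa(f)$ is $\M(\Sigma)$-invariant. If $G$ is abelian and $g\ge1$, it is $\G$-invariant.
\end{lem}
\begin{proof}
In the abelian case $f\circ t_\gamma=f^{u,w}$ with $u=\vec\gamma+\zeta$ and $w=f(\vec\gamma)$. Here $Q(u)=0$, so $\kappa$ changes by $w\wedge(w+z)=0$. Also $f\circ E_u=f^{u,2z}$ has the same invariant as $f$. Lemma \ref{onto} now gives the second assertion.

In general, naturality reduces us to the universal framing. Its group is $P=E\times\br\zeta$, where $E$ is free on $x_i,y_i,\rho_j,\nu_j$. Then $\Lambda(P,\zeta)\subset P\times\Lambda(P^{\ab},\zeta)$. The first coordinate of $\kappa$ is determined by the boundary values, and the second is invariant by the abelian case.
\end{proof}

Let $\Omega_\nu\subset\Omega(G,z)$ be generated by the $\br{c,\nu_j}$, where $0\le j\le n$ and $c$ commutes with $\nu_j$.

\begin{lem}\label{abs}
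The gauge transformations preserving $\nu$ multiply $\kappa$ by exactly the elements of $\Omega_\nu$. Hence, wherever $\kappa$ classifies relative framings, $\kappa\bmod\Omega_\nu$ classifies absolute framings whose boundary values are conjugate to the $\nu_j$.
\end{lem}
\begin{proof}
Let $c$ commute with $\nu_j$. For $j\ge1$, replacing $\rho_j$ by $\rho_jc$ multiplies $\kappa$ by $\br{c,\nu_j}$. Gauging by $c$ at $v_0$ replaces $\kappa$ by $\br{c,f(W)}\kappa$. This is checked on both coordinates in the universal example, with $c$ as an extra free generator. If $c$ commutes with $\nu_0$, then $\br{c,f(W)}=\br{c,\nu_0}^{-1}$ by \eqref{rel}.
\end{proof}

\section{Abelian coefficients}

In this section $A$ is a finitely generated abelian group and $N=\br{\nu_1,\dots,\nu_n}$. A framing is a homomorphism $f:L^+\to A$ with $f(\zeta)=z$, and it is full when $f(L)=A$. The absolute invariant lies in $\Lambda(A,z)/\Omega_\nu=\Lambda(A/N,z)$.

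\subsection{Symplectic algebra}

\begin{lem}\label{tensor}
Let $X$ be a lattice, $\zeta\in X$ a primitive vector and $K\subset X$ a subgroup. If $\theta\in X\otimes K$ maps to zero in $\ext^2(X/\Z\zeta)$, then $\theta$ is a sum of tensors $u\otimes w$ with $w=mu-m'\zeta\in K$ and $m,m'\in\Z$.
\end{lem}
\begin{proof}
Put $\bar X=X/\Z\zeta$. Choose a basis $e_i$ of $\bar X$ such that the image of $K$ is $\bar K=\bigoplus\Z m_ie_i$. The image $\sum\theta_{ij}e_i\otimes e_j$ of $\theta$ in $\bar X\otimes\bar K\subset\bar X\otimes\bar X$ is symmetric. So both $m_i$ and $m_j$ divide $\theta_{ij}$. By polarization this image is a sum of tensors $\bar u\otimes m\bar u$ with $m\bar u\in\bar K$, where $\bar u$ is $e_i$ or $e_i+e_j$. These lift to tensors of the required form.

The kernel of $X\otimes K\to\bar X\otimes\bar K$ is generated by $X\otimes(K\cap\Z\zeta)$ and the tensors $\zeta\otimes w=(w+\zeta)\otimes w-w\otimes w$. These are sums of the required form too.
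\end{proof}

\begin{cor}\label{kernel}
\begin{enumerate}
\item[(i)] If $x\wedge w=0$ in $\ext^2A$, then $x$ is a sum of elements $m'c$ with $mc=m'w$.
\item[(ii)] If $x\wedge z=0$ in $\Lambda(A,z)$, then $x$ is congruent modulo $2A$ to a sum of elements $c$ with $mc=m'z$, $m$ even and $m'$ odd.
\end{enumerate}
The integers $m,m'$ may vary from term to term.
\end{cor}
\begin{proof}
Write $A=X/K$, with a primitive vector $\zeta$ mapping to $w$ in (i) and to $z$ in (ii). Lift $x$ to $\tilde x$. Then $\tilde x\wedge\zeta$ is the image of some $\theta\in X\otimes K$, and $\theta=\sum u\otimes(mu-m'\zeta)$ by Lemma \ref{tensor}. In case (i) we get $\tilde x\equiv-\sum m'u$ modulo $\zeta$. Since $w$ itself has the required form, (i) follows.

In case (ii) we get $\tilde x\wedge\zeta=\sum(m-m')u\wedge\zeta$. By \eqref{sep}, $\tilde x\equiv\sum(m-m')u$ modulo $2X$. A term with $m$ odd and $m'$ even maps into $2A$, because $mu-m'\zeta\in K$.
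\end{proof}

We shall twice use a splitting $A=\Z c\oplus B$, where $\Z c\cong\Z/r$, $r\geq0$ and $rA=0$. It gives $\ext^2A=(c\wedge B)\oplus\ext^2B$ with $c\wedge B\cong B$. For finite $A$ and $n=0$, the next lemma is Edmonds' theorem \cite{E}.

\begin{lem}\label{witt}
Let $z=0$. If two full framings $f,f'$ have the same $\nu$ and $\kappa$, then $f'=f\circ s$ for some $s\in\G$.
\end{lem}
\begin{proof}
Identify $L^+/\Z\zeta$ with the span of the basis vectors other than $\zeta$. An isometry $\bar s$ of it fixing the $\ell_j$ lifts to $\G$. Indeed, we add $h(e)\zeta$ to $\bar s(e)$, where $h$ is an integral lift of the linear form $Q\bar s+Q$ with $h(\ell_j)=0$. So we may work with such isometries. They preserve $\kappa$, which is the image of the bivector dual to the form. We use induction on $2g+n$, the case $g=n=0$ being trivial.

Suppose $n\ge1$. For $u\in H$ the map
$$
e\longmapsto e+m'(e\cdot u)\ell_n+m'(e\cdot\ell_n)u-m(e\cdot u)u
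$$
is an isometry fixing the $\ell_j$. It adds to $f(e)$ the element
\begin{equation}\label{eich}
(e\cdot u)(m'\nu_n-mf(u))+m'(e\cdot\ell_n)f(u).
\end{equation}
Delete $\eta_n$ and $\ell_n$, and apply the inductive hypothesis to $A/\Z\nu_n$. We may then assume that $f\equiv f'$ modulo $\nu_n$ on all basis vectors except $\eta_n$. By \eqref{eich} with $(m,m')=(0,1)$, we can make them equal on these vectors. Now $x=f'(\eta_n)-f(\eta_n)$ satisfies $x\wedge\nu_n=0$. For each term $m'c$ given by Corollary \ref{kernel}(i), choose $u$ with $f(u)=c$. Then \eqref{eich} adds $m'c$ to $f(\eta_n)$ and changes nothing else. So we reach $f'$.

Suppose $n=0$ and $g\ge1$. Split $A=\Z c\oplus B$ as above. The group $Sp_{2g}(\Z)$ is transitive on epimorphisms $\Z^{2g}\to\Z/r$, since each of them lifts to an epimorphism onto $\Z$. So we may assume that $\tilde f(e)=f(e)-(e\cdot b_1)c$ takes values in $B$, and likewise for $f'$. From $\kappa(f)=c\wedge y_1+\kappa(\tilde f)$ we get $y_1=y_1'$ and $\kappa(\tilde f)=\kappa(\tilde f')$. Since $rx_1=0$, the group $B$ is generated by $y_1$ and the $x_i,y_i$ with $i\ge2$. Regard $(a_1,b_1)$ as the pair $(\eta_1,\ell_1)$ for $\Sigma_{g-1,2}$. Then $\tilde f$ and $\tilde f'$ are full. By induction an isometry fixing $b_1$ carries $\tilde f$ to $\tilde f'$, and it also carries $f$ to $f'$.
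\end{proof}

\begin{lem}\label{genus}
Let $z=0$. A full framing with given $\nu_1,\dots,\nu_n$ and $\kappa$ exists if and only if $g\ge g_*(\kappa)$.
\end{lem}
\begin{proof}
The $\rho_j$ are arbitrary, and the kernel of $\ext^2A\to\ext^2(A/N)$ consists of the sums $\sum\rho_j\wedge\nu_j$. So we may pass to $A/N$ and assume $n=0$.

Given a full $f$, let $U_p$ be the kernel of $H/pH\to A/pA$. The dual of $A/pA$ is $U_p^\perp$, and $\kappa\bmod p$ is the intersection form on it. Counting dimensions gives
\begin{equation}\label{defect}
g-g_p(\kappa)=\tfrac12\dim\bigl(U_p/(U_p\cap U_p^\perp)\bigr)\ge0.
\end{equation}

For the converse we use induction on $g$. We may assume $A\neq0$, so that $g\ge1$. Split $A=\Z c\oplus B$ and write $\kappa=c\wedge y+\kappa'$. Let $p$ be a prime with $pA\ne A$, and pass from $(A,\kappa)$ to $(B/\Z y,\kappa')$. If $y\notin pB$, the dimension and the rank modulo $p$ both drop by $2$. If $y\in pB$, the dimension drops by $1$ and the rank is unchanged. In both cases $g_p$ drops by $1$, and for the other primes it stays $0$. By induction $\kappa'=\sum_{i\ge2}x_i\wedge y_i+x\wedge y$ with $x\in B$, where $y$ and the $x_i,y_i$ generate $B$. Take $x_1=c+x$ and $y_1=y$.
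\end{proof}

\subsection{The case $g\ge2$}

\begin{thm}\label{abel}
Let $g\ge1$, and let $f,f'$ be full $(A,z)$-framings with the same $\nu$ and $\kappa$. Then $f'=f\circ s$ for some $s\in\G$. If $g\ge2$ or $2z=0$, then $f\sim f'$.
\end{thm}
\begin{proof}
Apply Lemma \ref{witt} to $A/\Z z$. We may then assume $f'=f^{u,z}$ with $u\in L$. Adding $\zeta$ to $u$ if necessary, we have $Q(u)=0$. By Lemmas \ref{mod} and \ref{inv}, $f(u)\wedge z=0$.

Express $f(u)$ modulo $2A$ as in Corollary \ref{kernel}(ii). If a term $c$ occurs, then $z\in2A$. Choose $v\in L$ with $f(v)=c$. The map $e\mapsto e+(e\cdot v)(mv+(1-m')\zeta)$ lies in $\G$, because $m$ and $1-m'$ are even. It replaces $f$ by $f^{v,z}$, and $u$ by whichever of $u-v$ and $u-v+\zeta$ has $Q=0$. As $z\in2A$, this removes the term $c$ from $f(u)\bmod 2A$.

So we may assume $f(u)=2f(v)$ for some $v\in L$. Then $u'=u-2v+\zeta$ satisfies $Q(u')=1$ and $f(u')=z$. The transvection $e\mapsto e+(e\cdot u')u'$ lies in $\G$ and carries $f$ to $f^{u-2v,z}$. The map $E_v$ carries this to $f'$. The last assertion follows from Lemma \ref{onto}.
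\end{proof}

For $\kappa\in\Lambda(A,z)$ define
\begin{equation}\label{gauss}
\sigma(\kappa):=\sum_\lambda(-1)^{\lambda_*\kappa},
\end{equation}
where $\lambda$ runs over the homomorphisms $A/N\to\Z/2$ with $\lambda(z)=1$.

\begin{thm}\label{image}
A full $(A,z)$-framing with given $\nu_1,\dots,\nu_n$ and $\kappa$ exists if and only if $g\ge g_*(\kappa)$ and, in the case $g=g_2(\kappa)$, also $\sigma(\kappa)\ge0$.
\end{thm}
\begin{proof}
As before we may assume $n=0$. By Lemma \ref{genus} for $A/\Z z$, the inequality $g\geq g_*(\kappa)$ is necessary. When it holds, there are a full $f$ and $u\in L$ with $\kappa=\kappa(f)+f(u)\wedge z$. Let $U$ be the kernel of $L/2L\to A/2A$. By Lemma \ref{mod}, $\kappa$ is realized if $Q$ has a zero on $u+U$.

If $z\in2A$, then $\zeta\in U$, so there is such a zero, and $\sigma(\kappa)=0$. Let $z\notin2A$. Then $U$ maps isomorphically onto the subspace $U_2$ for $A/\Z z$. By \eqref{defect}, it is isotropic exactly when $g=g_2(\kappa)$. If it is not isotropic, \eqref{four} gives a zero.

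Suppose $U$ is isotropic. The rule $q(e)=Q(e)+\lambda f(e)+e\cdot u$ identifies the $\lambda$ in \eqref{gauss} with the quadratic forms $q$ on $H/2H$ that satisfy $q(v)=Q(u+v)+Q(u)$ for $v\in U$. We have
$$
\lambda_*\kappa=\Arf(Q+\lambda f)+\lambda f(u)=\Arf(q)+Q(u).
$$
Compute $\sum_q(-1)^{\Arf q}$ in a symplectic basis containing a basis of $U$. A hyperbolic plane contributes the factor $0$ if the value $1$ is prescribed on its basis vector in $U$, and the factor $2$ otherwise. Hence $\sigma(\kappa)<0$ if and only if $Q\equiv1$ on $u+U$. This gives sufficiency. Taking $u=0$ gives necessity.
\end{proof}

As an example, take pairs $(\xi,\xi+m\theta)$ of ordinary framings of $\Sigma_{g,1}$, where $g\ge2$, $m\ge1$ and $\theta\in H^1(\Sigma)$ is primitive. Then $(\xi,\theta)$ is a full $(\Z^2,(1,0))$-framing, and $\Lambda(\Z^2,(1,0))=(\Z/2)^2$. So each $m$ gives four orbits of pairs, distinguished by $\Arf(\xi)$ and $\Arf(\xi+\theta)$.

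\subsection{The genus $1$ and genus $0$ cases}

Let $g=1$. Then $L=L'\oplus\Z\zeta$, and the subgroup $A'(f):=f(L')$ is an invariant. For $(\Z,1)$ it is generated by the number $\tilde A(f)$ of \cite{K1}.

For full $f$, put $\hat A=A'(f)\oplus\Z\hat z$. Map it onto $A$ by the inclusion and $\hat z\mapsto z$, and let $K$ be the kernel. Lift $f$ to a full $(\hat A,\hat z)$-framing $\hat f$ which equals $f$ on $L'$. Only the values on the $\eta_j$ involve a choice, and the choices change $\kappa(\hat f)$ by exactly the elements of $K\wedge N$. So
$$
\hat\kappa(f):=\kappa(\hat f)\in\Lambda(\hat A,\hat z)/(K\wedge N)
$$
is a well-defined invariant.

\begin{thm}\label{one}
Let $g=1$.
\begin{enumerate}
\item[(i)] Absolute framings are classified by $\nu$, $A'(f)$ and $f(\vec\alpha_1)\wedge f(\vec\beta_1)\in\ext^2(A'(f)/N)$.
\item[(ii)] Full relative framings are classified by $\nu$, $A'(f)$ and $\hat\kappa(f)$.
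\end{enumerate}
\end{thm}
\begin{proof}
(i) The projection $L'\to H$ is an equivariant isomorphism. So $f$ amounts to a full absolute $(A'(f),0)$-framing. Apply Theorem \ref{abel} and Lemma \ref{abs}.

(ii) If the invariants of $f$ and $f'$ agree, choose lifts with $\kappa(\hat f)=\kappa(\hat f')$. By Theorem \ref{abel}, $\hat f'=\hat f\circ s$ with $s\in\G$. On $L$, the $\hat z$-coordinates of both lifts have kernel $L'$. So $s$ preserves $L'$, and it is a mapping class by Lemma \ref{onto}.
\end{proof}

Genus $0$ is elementary. For ordinary framings, compare Boissy's count \cite{B}.

\begin{lem}\label{zero}
Let $g=0$. An absolute framing is determined by $\nu$. The orbits of relative framings with boundary values $\nu$ are the classes of $\sum\rho_je_j$ in $A^n=\bigoplus Ae_j$ modulo the elements $(\nu_j-z)e_j$ and $\nu_je_k+\nu_ke_j$, $j\ne k$.
\end{lem}
\begin{proof}
The group $L$ is generated by $\zeta$ and the $\ell_j$. A curve enclosing the boundary components indexed by $J\subset\{1,\dots,n\}$ has class $\sum_J\ell_j-\zeta$. Its twist translates $A^n$ by $(\sum_J\nu_j-z)\sum_Je_j$. These vectors generate the stated subgroup.
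\end{proof}

An absolute framing is full onto its image, which is finitely generated. So the results above give the following answer to the problem in \cite{K2}.

\begin{cor}\label{ring}
Let $\mathbb K$ be a commutative ring with unit. The orbits of absolute $(\mathbb K,1)$-framings correspond bijectively to the $\nu\in\mathbb K^{n+1}$ with $\sum\nu_j=2-2g$, together with the following data.
\begin{enumerate}
\item[(i)] For $g=0$: nothing more.
\item[(ii)] For $g=1$: an additive subgroup $A'\supset N$ such that $A'/N$ can be generated by two elements, and a generator of $\ext^2(A'/N)$.
\item[(iii)] For $g\ge2$: a finitely generated additive subgroup $A$ containing $1$ and $N$, and an element of $\Lambda(A/N,1)$ satisfying the conditions of Theorem \ref{image}.
\end{enumerate}
\end{cor}

\section{Nilpotent coefficients}

We first treat a universal example, and then lift arbitrary framings to it. Write $\Sigma$ as the boundary connected sum of $\Sigma_{h,1}$ and $\Sigma_0=\Sigma_{g-h,n+1}$ along $\partial_0$, with $h\ge1$. We call the handles of $\Sigma_{h,1}$ the \emph{extra handles} and number them first. A framing of $\Sigma_0$ is extended to $\Sigma$ by $x_i=y_i=1$ for $i\le h$. This does not change $\kappa$.

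\subsection{The free nilpotent case}

Let $F=\pi_1(\Sigma_0)$, $H_0=F^{\ab}$ and $N_k=F/\Gamma_{k+1}$. Let $\Lie=\bigoplus\Lie_i$, where $\Lie_i=\Gamma_i/\Gamma_{i+1}$, be the free Lie ring on $H_0$. The letter $s$ will run over a free basis of $F$. Write $x\in\Lie$ as $\sum_ss\,x_s$ in the tensor algebra, and put
$$
D(x;y):=\sum_ss\otimes\operatorname{ad}(x_s)y\in H_0\otimes\Lie,\qquad S(x,y):=D(x;y)+D(y;x).
$$
The bracket map $H_0\otimes\Lie\to\Lie$ sends $D(x;y)$ to $[x,y]$. The next lemma is a form of the description of its kernel by trees \cite{Le}.

\begin{lem}\label{lie}
The kernel of $H_0\otimes\Lie_k\to\Lie_{k+1}$ is generated by the $D(x;x)$ with $2\deg x=k+1$, and the $S(x,y)$ with $\deg x+\deg y=k+1$ and $|\deg x-\deg y|\le1$.
\end{lem}
\begin{proof}
The definition gives $D([x,y];w)=D(x;[y,w])+D(y;[w,x])$. So $S([x,y],w)$ is the cyclic sum of $D(x;[y,w])$. Let $C$ be the quotient of $H_0\otimes\Lie$ by all $D(x;x)$, $x\in\Lie$. Then $S$ vanishes in $C$, and $D$ is an alternating $2$-cocycle with values in $C$. As $\Lie$ is free, the resulting central extension splits. Thus $D(x;y)\in C$ is a linear function of $[x,y]$. Since $D(s;y)=s\otimes y$, the kernel of the bracket vanishes in $C$.

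Hence the kernel is generated by the $D(x;x)$ and $S(x,y)$ with homogeneous arguments. The identity $S([x,s],y)=S(x,[s,y])$ lets us balance the two degrees.
\end{proof}

Fix an $(F,1)$-framing $\tau$ of $\Sigma_0$ which is the projection $\pi_1(U\Sigma_0)\to F$ on loops at $v_0$. Let $k\ge2$. The $(N_k,1)$-framings of $\Sigma_0$ that agree with $\tau$ modulo $\Gamma_k$ and have the same $\nu_1,\dots,\nu_n$ form a torsor $\mathcal T$ under $H_0\otimes\Lie_k$, where $\psi+u\otimes w:=\psi^{u,w}$. We have $\Lambda(N_k,1)=\Gamma_2F/\Gamma_{k+2}F$. By Lemma \ref{mod},
\begin{equation}\label{change}
\kappa(\psi+\delta)\,\kappa(\psi)^{-1}=-(\text{the bracket of }\delta)\in\Lie_{k+1}.
\end{equation}

For $\psi\in\mathcal T$ and $x,y\in N_k$, let $(\psi;x,y)$ be the framing of $\Sigma$ with values $x,y$ on $a=a_h$ and $b=b_h$. The other extra handles carry fixed central values. Twists in the $h$-th handle give
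\begin{equation}\label{twist}
(\psi;x,y)\sim(\psi;x,yx^{\pm1})\sim(\psi;xy^{\pm1},y)\sim(\psi;xyx^{-1},x^{-1}).
\end{equation}

\begin{lem}\label{push}
Let $x\in\Gamma_i$ and $y\in\Gamma_j$, where $2i\ge k$ and $i+j\ge k+1$. Then $(\psi;x,y)\sim(\psi+\delta;x,y')$ for some $y'\in\Gamma_{i+1}$. Here $\delta=0$ if $i+j>k+1$. If $i+j=k+1$, then $\delta=D(\bar y;\bar x)$, where $\bar x\in\Lie_i$ and $\bar y\in\Lie_j$ are the classes of $x$ and $y$.
\end{lem}
\begin{proof}
Since the fibre acts trivially, we work with paths in $\Sigma$. Cut along $\alpha_h$, and regard the side encircled by $c=ba^{-1}b^{-1}$ as a hole in $\Sigma_0$. This gives a subsurface with fundamental group $F*\br c$. Let $\mathcal N$ be the normal closure of $c$ in this group. Then $\mathcal N^{\ab}$ is the free $\Z F$-module on $c$.

Pushing the hole around a generator $s$ gives a mapping class $P_s$ supported in the subsurface. Define $P_w$ for $w\in F$ by $P_{w'w}=P_w\circ P_{w'}$. Let $e$ be any of the generators $a_m,b_m,\eta_m$ of $\Sigma_0$. For the appropriate direction of the pushes,
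$$
P_w(a)=a,\qquad P_w(b)\in\mathcal N\,wb,\qquad P_w(e)\in\mathcal N\,e .
$$
Let $\lambda_e(w)\in\Z F$ be the class of $P_w(e)e^{-1}$ in $\mathcal N^{\ab}$. The map $P_w$ acts on $\mathcal N^{\ab}$ by right multiplication by $w$. So $\lambda_e(w'w)=\lambda_e(w')w+\lambda_e(w)$, and therefore
$$
\lambda_e(w)=\sum_s\lambda_e(s)\,w_s,\qquad\text{where }\ w-1=\sum_s(s-1)w_s .
$$
The augmentation of $\lambda_e(s)$ is $e\cdot s$. This follows, with its sign, by reading modulo $\Gamma_3$ the fact that $P_s$ fixes the boundary word $cW_0$, where $W_0$ is the word \eqref{rel} for $\Sigma_0$.

The framing $\psi$ maps $F$ onto $N_k$ and induces the identity on $H_0$. So we can choose $w\in\Gamma_jF$ with $\psi(w)=y^{-1}$. Apply $P_w$ to $(\psi;x,y)$. The framing maps $\mathcal N$ into the normal subgroup $V=\br x\Gamma_{i+1}$ of $N_k$, which is abelian because $2i\ge k$. Hence $\psi(e)$ is multiplied by $\lambda_e(w)\cdot(yx^{-1}y^{-1})$, where $F$ acts on $V$ by conjugation through $\psi$.

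Let $I\subset\Z F$ be the augmentation ideal. By Magnus' theorem $w_s\in I^{j-1}$, with leading term $\bar w_s$, where $\bar w\in\Lie_j$ is the class of $w$. So the factor lies in $\Gamma_{i+j-1}$, and it is trivial if $i+j>k+1$. If $i+j=k+1$, then $\bar w=-\bar y$, and the factor is $\sum_s(e\cdot s)\operatorname{ad}(\bar y_s)\bar x$. This is the stated $\delta$. Finally, the new value on $b$ lies in $V$, and \eqref{twist} moves it into $\Gamma_{i+1}$.
\end{proof}

\begin{lem}\label{absorb}
Let $x\in\Gamma_i$ and $y\in\Gamma_j$.
\begin{enumerate}
\item[(i)] If $i+j\ge k+2$, then $(\psi;x,y)\sim(\psi;1,1)$.
\item[(ii)] If $i+j=k+1$ and $|i-j|\le1$, then $(\psi;x,y)\sim(\psi+D(\bar y;\bar x);1,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{twist} we may assume $i\ge j$. Lemma \ref{push} and \eqref{twist} replace $(i,j)$ by $(i+1,i)$ and keep $\psi$. Repeat this until both values are trivial.

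(ii) Here $2i\ge k$, so Lemma \ref{push} gives $(\psi+D(\bar y;\bar x);x,y')$ with $y'\in\Gamma_{i+1}$. If $j\le i$, then (i) applies. Suppose $j=i+1$. The invariance of $\kappa$ and \eqref{change} give $[\bar x,\bar y']=0$ in $\Lie_{k+1}$. Commuting elements of a free Lie ring are linearly dependent, and $\bar x,\bar y'$ have different degrees. So one of them is zero, and (i) applies again.
\end{proof}

\begin{thm}\label{free}
Let $k\ge1$. Every full $(N_k,1)$-framing $f$ of $\Sigma$ with the same $\nu$ and $\kappa$ as $\tau$ satisfies $f\sim\tau$.
\end{thm}
\begin{proof}
The case $k=1$ is Theorem \ref{abel}. Let $k\ge2$. By induction we may assume $f\equiv\tau$ modulo $\Gamma_k$. The values on the extra handles are then central, and $\M(\Sigma_{h,1})$ can permute these handles. So Lemma \ref{absorb}(i) makes all these values trivial. Now $f=(\tau+\delta;1,1)$, and $\delta$ lies in the kernel of the bracket by \eqref{change}.

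Take any $\psi\in\mathcal T$, and $x,y$ as in Lemma \ref{absorb}(ii). Apply that lemma to the first and last terms of \eqref{twist}. We obtain
$$
(\psi+D(\bar y;\bar x);1,1)\sim(\psi-D(\bar x;\bar y);1,1).
$$
If $2i=k+1$, we also have
$$
(\psi+D(\bar x;\bar x);1,1)\sim(\psi;x,x)\sim(\psi;x,1)\sim(\psi;1,1).
$$
So translation by any generator in Lemma \ref{lie} preserves the orbit of $(\psi;1,1)$, for every $\psi\in\mathcal T$. Hence $f\sim\tau$.
\end{proof}

Now we restore the fibre. Put $\tilde G=\pi_1(U\Sigma_0)/\Gamma_{k+1}\cong N_k\times\br\zeta$ and $L_0=\tilde G^{\ab}=H_1(U\Sigma_0)$.

\begin{cor}\label{framed}
Let $f,f'$ be full $(\tilde G,\zeta)$-framings of $\Sigma$ with the same $\nu$ and $\kappa$. Suppose that modulo $\zeta$ these data are those of $\tau$. If $h\ge2$, then $f\sim f'$. If $h=1$, their reductions modulo $\zeta^2$ lie in the same orbit.
\end{cor}
\begin{proof}
By Theorem \ref{free} we may assume that both reduce to $\tau$. Then $f'=f^{u,\zeta}$ with $Q(u)=0$. Lemma \ref{mod} and \eqref{sep} give $f(u)\in2L_0$. So the component of $u$ in $H_0$ is divisible by $2$.

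Let $\gamma$ be one of the curves $\alpha_i,\beta_i,\partial_j\Sigma$ of $\Sigma_0$, and $\gamma'$ its band sum with the boundary of an extra handle. The class $t_{\gamma'}t_\gamma^{-1}$ becomes trivial when that handle is collapsed, so it fixes $\tau$. It acts on $L^+$ as $E_{\pm\vec\gamma}$, so it replaces $f$ by $f^{\pm2\vec\gamma,\zeta}$. Thus we may assume that $f=f'$ on the generators of $\Sigma_0$.

On $\Sigma_{h,1}$ both framings take values in $\br\zeta$. Their Arf invariants there agree, because $\kappa(f)=\kappa(f')$ and $\br{\zeta,\zeta}\ne1$. Apply Theorem \ref{abel} on $\Sigma_{h,1}$, to $(\Z,1)$ if $h\ge2$ and to $(\Z/2,1)$ if $h=1$.
\end{proof}

\subsection{The general case}

Recall that a subset of a nilpotent group generates it if it generates the abelianization.

\begin{lem}\label{lift}
Let $G$ be nilpotent and $S\subset[G,G]$ a normal subgroup of $G$. Fix $\nu_1,\dots,\nu_n\in G$ and $\kappa\in\Lambda(G,z)$. Every full $(G/S,z)$-framing that realizes the images of these data lifts to a full $(G,z)$-framing that realizes the data.
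\end{lem}
\begin{proof}
Filtering $S$ by $S\supset[S,G]\supset\cdots$, we may assume that $S$ is central. Take any lift $f$ with the given $\nu_1,\dots,\nu_n$. Every such lift is full. Its invariant differs from $\kappa$ by a product of symbols $\br{w,x}$ with $w\in S$. We have $\br{w,z}=1$, because $z$ is central and $w\in[G,G]$. By Lemma \ref{mod}, passing to $f^{u,w}$ with $f(u)=x$ in $G^{\ab}$ supplies one such factor. We repeat this for each factor.
\end{proof}

\begin{thm}\label{nil}
Let $G$ be finitely generated and nilpotent, $\kappa\in\Lambda_\nu$ and $h=g-g_*(\kappa)$. The set of full $(G,z)$-framings with boundary values $\nu$ and invariant $\kappa$ is empty if $h<0$, and is non-empty if $h\ge1$. It is a single orbit if $h\ge2$, or if $h=1$ and $z^2=1$.
\end{thm}
\begin{proof}
The case $h<0$ follows from Lemma \ref{genus}. Let $h\ge1$, so that $\Sigma_0$ has genus $g_*(\kappa)$.

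(1) \emph{Existence.} Apply Lemma \ref{genus} to $G^{\ab}/\br z$, then Lemma \ref{lift} to $G/\br z$, and lift the result to $G$. We get a full framing $f_0$ of $\Sigma_0$ with the given $\nu_1,\dots,\nu_n$, such that $\kappa=\kappa(f_0)\br{z,x}$ for some $x\in G^{\ab}$. Extend $f_0$ to $\Sigma$. By \eqref{four}, applied to an extra handle, there is $u\in L$ with $f_0(u)=x$ and $Q(u)=0$. Then $f_0^{u,z}$ has invariant $\kappa$. Its value on $\ell_0$ is $\nu_0$, since $\kappa\in\Lambda_\nu$.

(2) \emph{Reduction to a lifting problem.} Choose $k\geq1$ with $\Gamma_{k+1}G=1$. Then $f_0$ induces an epimorphism $q:\tilde G\to G$. Lift $f_0$ to a $(\tilde G,\zeta)$-framing $\tilde\tau$ which is the projection on $\pi_1(U\Sigma_0,v_0)$ and is trivial on the extra handles. Its reduction modulo $\zeta$ can serve as $\tau$. Put
$$
\tilde\nu_j=\tilde\tau(\ell_j)\quad(j\geq1),\qquad\tilde\kappa=\kappa(\tilde\tau)\br{\zeta,\tilde x},
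$$
where $\tilde x$ lifts $x$. We claim that every full framing $f$ with data $\nu,\kappa$ is equivalent to one which has a full lift with data $\tilde\nu,\tilde\kappa$. Corollary \ref{framed} applies to any two such lifts, so the claim implies the theorem.

Consider the intermediate group
$$
G':=\tilde G/(\ker q\cap\Gamma_2)=G\times_{G^{\ab}}L_0 .
$$
Its abelianization is $L_0$, and it is a central extension of $G$ by $K=\ker(L_0\to G^{\ab})$. By Lemma \ref{lift}, it suffices to lift $f$ to $G'$ with the images of the required data.

(3) \emph{Construction of the lift.} By Theorem \ref{abel} we may assume that $f$ and $f_0$ agree in $G^{\ab}/\br z$. Then $f^{\ab}$ has a lift $\psi:L^+\to L_0$ of the form $\psi(e)=\tilde\tau^{\ab}(e)+(e\cdot u_0)\zeta$ with $u_0\in L$. Because of the extra handles,
\begin{equation}\label{room}
\psi(L)=L_0,\quad\text{and $\ker(\psi|_L)$ contains two vectors with intersection number $1$.}
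\end{equation}
So $f'=(f,\psi)$ is a full $G'$-framing with the required values on $\ell_1,\dots,\ell_n$.

The element $\kappa(f')$ and the image of $\tilde\kappa$ agree in $\Lambda(G,z)$. So they differ by the image of some $\theta\in L_0\otimes K$ under $u\otimes w\mapsto\br{w,u}$. They also agree in $\ext^2H_0$. By Lemma \ref{tensor}, $\theta$ is a sum of tensors $u\otimes w$ with $w=mu-m'\zeta\in K$.

Take one of these terms. By \eqref{room} and \eqref{four}, there is $v\in L$ with $\psi(v)=u$ and $Q(v)=0$. The framing $(f')^{v,w}$ still lifts $f$, and its invariant is $\kappa(f')\br{w,u}$. On $L$, its abelianization is $\psi$ composed with
$$
e\longmapsto e+(e\cdot v)(mv-m'\zeta).
$$
This is an automorphism of $L$ preserving the intersection form. So \eqref{room} still holds, and in particular the new framing is full. Treating the terms one after another, we reach the image of $\tilde\kappa$. The claim follows.
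\end{proof}

\begin{cor}\label{stab}
Let $\pi:\pi_1(\Sigma_{g,1})\to G_0$ be an epimorphism onto a nilpotent group generated by $g-2$ elements. Two ordinary framings $\xi,\xi'$ lie in the same orbit of the stabilizer of $\pi$ if and only if $\Arf(\xi+\lambda\pi)=\Arf(\xi'+\lambda\pi)$ for all $\lambda\in H^1(G_0;\Z/2)$. There are $2\,|H^1(G_0;\Z/2)|$ orbits.
\end{cor}
\begin{proof}
Let $G=G_0\times\Z$, with $z$ the generator of $\Z$. By Theorem \ref{nil}, the orbits in question are classified by $\kappa(\pi,\xi)$. Write $\xi'=\xi^{u,1}$ with $Q(u)=0$. The two invariants differ by $\br{z,x}$, where $x=(\pi(u),\xi(u))\in G^{\ab}/2G^{\ab}$. The Arf invariants are images of $\kappa$, and they differ by $\lambda\pi(u)+\xi(u)$. These differences all vanish exactly when $x=0$. Every $x$ occurs, by \eqref{defect} and \eqref{four}.
\end{proof}

\subsection{Sharpness}

The genus $1$ invariant of \cite{K1} reappears in every genus, one step above the lower bound.

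\begin{thm}\label{sharp}
In each of the following cases, infinitely many orbits of full framings of $\Sigma_{g,1}$ share one boundary value and one invariant $\kappa$.
\begin{enumerate}
\item[(i)] For every $g\ge1$: a suitable $(G,z)$ of class at most $2$, with $g=g_*(\kappa)+1$.
\item[(ii)] For every $g\ge2$: a suitable $G$ of class $4$, with $z=1$ and $g=g_*(\kappa)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Take $n=0$, $h=1$ and $G=N_2\times\Z$, with $z$ the generator of $\Z$. For odd $m>0$, let $\xi_m$ be the ordinary framing with rotation number $m$ on both $\alpha_1$ and $\beta_1$, and with fixed values on $\Sigma_0$. The framings $(\tau,\xi_m)$ are full. They have the same $\kappa$, since $\br{z^{m+1},z^{m+1}}=1$, and $g_*(\kappa)=g-1$.

Suppose a mapping class $\varphi$ carries $(\tau,\xi_m)$ to $(\tau,\xi_{m'})$. Write $H=H_0\oplus T$, where $T$ is the homology of the extra handle. Since $\varphi$ preserves the projection to $H_0$, it preserves $T$ and is the identity on $H_0=T^\perp$. So $\varphi=\varphi_1\varphi_2$, where $\varphi_2$ is supported in the handle, and $\varphi_1$ lies in the Torelli group and fixes $\tau$.

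By Johnson \cite{J2}, the map $H\to\ext^2H$, $e\mapsto\varphi_1(e)e^{-1}$, is contraction with some $\theta\in\ext^3H$. Moreover $\varphi_1$ changes the rotation number of a curve $\gamma$ by $\pm2\,\gamma\cdot C\theta$, where
$$
C(x\wedge y\wedge w)=(x\cdot y)w+(y\cdot w)x+(w\cdot x)y.
$$
As $\varphi_1$ fixes $\tau$, every contraction of $\theta$ has zero component in $\ext^2H_0$. Hence $\theta\in H_0\wedge\ext^2T$ and $C\theta\in H_0$. So $\varphi_1$ preserves the rotation numbers of $\alpha_1$ and $\beta_1$. The class $\varphi_2$ acts on this pair through $SL_2(\Z)$, which preserves their greatest common divisor. Therefore $m=m'$.

(ii) Take $F=\pi_1(\Sigma_{g,1})$, $G=N_4$, and the framings $\tau+\delta$ with $\delta$ in the kernel of $H\otimes\Lie_4\to\Lie_5$. By \eqref{change} they have the same $\kappa$, and $g_*(\kappa)=g$. A mapping class carrying $\tau+\delta$ to $\tau+\delta'$ acts trivially on $F/\Gamma_4$. Its image under the third Johnson homomorphism is $\pm(\delta'-\delta)$. Morita \cite{Mo} proved that this homomorphism is not rationally onto the kernel of the bracket when $g\ge2$. So there are infinitely many orbits.
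\end{proof}

\end{document}
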